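\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Steep groups without new relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corson, Olshanskii and Varghese found, in ZFC, a simple Artinian group of finite exponent and cardinality $\aleph_1$ which each of its uncountable subsets generates in boundedly many steps. They also found a torsion-free counterpart. Their proof adds relations to Obraztsov's graded presentation in order to encode Todor\v{c}evi\'c's coloring of pairs. We prove their theorem without the added relations and without that coloring. It is enough to iterate Obraztsov's own construction, numbering the generators suitably at each step.
\end{abstract}

\maketitle

\section{Introduction}

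We give a simpler proof of the following theorem of Corson, Olshanskii and Varghese \cite[Theorem 1]{COV}.

\begin{theorem}\label{main}
Let $M$ be a sufficiently large odd integer, or let $M=\infty$. There is a simple group $G$ with the following properties.
\begin{enumerate}
\item The cardinality of $G$ is $\aleph_1$.
\item If $Y\subseteq G$ is uncountable then, for some $n_Y\in\omega$, the products of at most $n_Y$ elements of $Y^{\pm1}$ exhaust $G$.
\item All non-cyclic subgroups of $G$ are simple.
\item Every subgroup $K$ which is not properly contained in a cyclic subgroup is malnormal: $K\cap gKg^{-1}=\{1\}$ whenever $g\in G\setminus K$.
\item
\begin{enumerate}[(a)]
\item If $M<\infty$ then $G$ satisfies the law $x^M=1$ and is Artinian, that is, it has no infinite strictly descending chain of subgroups.
\item If $M=\infty$ then $G$ is torsion-free and has no infinite strictly descending chain of non-cyclic subgroups.
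\end{enumerate}
\end{enumerate}
\end{theorem}

By (2), the group is \emph{J\'onsson} (its proper subgroups have smaller cardinality) and \emph{strongly bounded} (its isometric actions have bounded orbits). The first uncountable J\'onsson groups are due to Shelah \cite{Sh}, who under the continuum hypothesis obtained (2) with a bound independent of $Y$. Po\'or and Rinot \cite{PR} obtained such a uniform bound in ZFC. Obraztsov built an Artinian J\'onsson group of cardinality $\aleph_1$ by iterating his embedding theorem (\cite{Ob1}, \cite[\S35]{Ol}). Corson and Shelah \cite{CoSh} produced strongly bounded groups by expressing a strong coloring as a group word.

The proof in \cite{COV} combines the last two ideas, and we keep that outline. Its main step is a pair of new embedding lemmas. For these, a further family of relations is inserted into Obraztsov's presentation and the old relations are changed to make room. The small cancellation condition $R$ and the embedding theorem then have to be established for the new presentation. The present proof differs in three ways.

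\begin{itemize}
\item No relation is added or changed. Obraztsov's presentation depends on a numbering $a_1,a_2,\ldots$ of the generators, and it already has relations expressing $a_{s+1}$ as a fixed word in $a_1,a_2,a_s$. We store the coloring in the numbering. The only check required takes place in a free product.
\item Todor\v{c}evi\'c's theorem $\aleph_1\nrightarrow[\aleph_1]^2_{\aleph_1}$ \cite{Tod} is not used. A coloring of triples suffices, and we construct one in a few lines.
\item Properties (3), (4) and the chain conditions all come from one observation: the non-cyclic subgroups of $G$ are conjugate to terms of the tower. This replaces three transfinite inductions and the appeal to diagram lemmas on centralizers and malnormality.
\end{itemize}

We quote two things. One is the partition of $\omega_1$ into $\aleph_1$ stationary sets. The other is Obraztsov's embedding theorem together with its presentation, stated as Theorem \ref{obraztsov}; for (5)(b) the power relations are left out, as explained in Remark \ref{infinite}. Some input of this kind is unavoidable, since for prime $M$ a minimal non-cyclic subgroup of $G$ is a Tarski monster.

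\section{Proof of the Main Theorem}

Fix $M$. Call a group \emph{admissible} if it satisfies the law $x^M=1$ (when $M<\infty$) or is torsion-free (when $M=\infty$). Admissible groups have no involutions. A \emph{matching} in a group $L$ is a possibly empty family $(x_j,y_j)_{j\in J}$ of pairs of nontrivial elements such that the elements $x_j,x_j^{-1},y_j,y_j^{-1}$, for $j\in J$, are all distinct, and $y_j\notin\langle x_j\rangle$ for each $j$.

The first lemma will be read off from Obraztsov's presentation at the end of the paper.

\begin{lemma}\label{extension}
There is a group word $W$ in two variables, depending only on $M$, with the following property. Let $(x_j,y_j)_{j\in J}$ be a matching in a nontrivial countable admissible group $L$. Then there are a countably infinite simple admissible group $H\geq L$ and elements $b,c\in H\setminus L$ such that
\begin{enumerate}[(a)]
\item $H=\langle x,g\rangle$ for all $x\in L\setminus\{1\}$ and $g\in H\setminus L$;
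\item each non-cyclic proper subgroup of $H$ is conjugate into $L$; and
\item $y_j=W(cx_j,b)$ for all $j\in J$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{cosets}
In Lemma \ref{extension} the subgroup $L$ is malnormal in $H$. Moreover, distinct triples $(u,\varepsilon,v)\in L\times\{1,-1\}\times L$ give distinct elements $uc^{\varepsilon}v$.
\end{lemma}

\begin{proof}
Suppose that $g\in H\setminus L$ and $L\cap gLg^{-1}\neq\{1\}$. The proper subgroups $gLg^{-1}$ and $g^{-1}Lg$ meet $L$ nontrivially, so by (a) both lie in $L$. Then $L$ is normal in $\langle L,g\rangle=H$, contrary to simplicity.

If $uc^{\varepsilon}v=u_1c^{\varepsilon}v_1$ then $c^{-\varepsilon}(u_1^{-1}u)c^{\varepsilon}=v_1v^{-1}$, and malnormality gives $u=u_1$ and $v=v_1$. If $ucv=u_1c^{-1}v_1$ then $cpcq=1$ for some $p,q\in L$. The element $(cp)^2=q^{-1}p$ of $L$ commutes with $cp\notin L$, so it is trivial by malnormality. This makes $cp$ an involution, which is impossible.
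\end{proof}

The next lemma is a weak form of Todor\v{c}evi\'c's theorem. The minimum in its proof is familiar from proofs of that theorem (see \cite{Tod}, \cite{V}), and the third variable makes the argument easy.

\begin{lemma}\label{coloring}
Let $X$ be a set of cardinality $\aleph_1$. One can assign a color $F(\alpha,\beta,\gamma)\in X$ to each triple $\alpha<\beta<\gamma<\omega_1$ so that every uncountable $S\subseteq\omega_1$ contains triples of all colors.
\end{lemma}

\begin{proof}
Since $\omega_1$ is a disjoint union of $\aleph_1$ stationary sets \cite[Theorem 8.10]{J}, there is a map $f\colon\omega_1\to X$ taking every value in $X$ on a stationary set. Fix injections $e_\gamma\colon\gamma\to\omega$ for $\gamma<\omega_1$, and put
\[
F(\alpha,\beta,\gamma)=f\Bigl(\min\bigl(\{\xi \mid \beta\leq\xi<\gamma,\ e_\gamma(\xi)\leq e_\gamma(\alpha)\}\cup\{\gamma\}\bigr)\Bigr).
\]
Let $S$ be uncountable and let $x\in X$. The limit points of $S$ form a closed unbounded set, so one of them, $\delta$, has $f(\delta)=x$. Take $\gamma\in S$ above $\delta$. As $S\cap\delta$ is infinite, it has an element $\alpha$ with $e_\gamma(\alpha)\geq e_\gamma(\delta)$. Only finitely many $\xi<\delta$ satisfy $e_\gamma(\xi)\leq e_\gamma(\alpha)$, and $\alpha$ is among them. Take $\beta\in S\cap\delta$ above all of these. The displayed minimum is then $\delta$, so $F(\alpha,\beta,\gamma)=x$.
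\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G_0$ be a cyclic group of order $M$. For $\alpha\leq\omega_1$ let $G_\alpha$ be the set $G_0\sqcup(\alpha\times\omega)$. Put $G=G_{\omega_1}$, so that (1) holds, and take $F$ from Lemma \ref{coloring} with $X=G$. We recursively turn the sets $G_\alpha$ into a chain of admissible groups, taking unions at limit ordinals. Each extension $G_\gamma\leq G_{\gamma+1}$ will come from Lemma \ref{extension}, with distinguished elements $b_\gamma,c_\gamma$.

Suppose that the chain has been built up to $G_\gamma$, where $\gamma<\omega_1$. For all $\alpha<\beta<\gamma$ such that $t=F(\alpha,\beta,\gamma)$ belongs to $G_\beta\setminus\{1\}$, form the pair
\[
(x,y)=(c_\alpha c_\beta,\ c_\alpha c_\beta t).
\]
These pairs are a matching in $G_\gamma$. Indeed $x^{\pm1}$ and $y^{\pm1}$ lie in $G_{\beta+1}\setminus G_\beta$, so elements arising from different $\beta$ are different. Those arising from a single $\beta$ are distinct by Lemma \ref{cosets}, as the $c_\alpha$ are distinct elements of $G_\beta$ and $t\neq1$. Finally, if $y\in\langle x\rangle$ then $x$ commutes with $t$, contradicting the malnormality of $G_\beta$ in $G_{\beta+1}$.

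Apply Lemma \ref{extension} to this matching. The set $H\setminus G_\gamma$ is countably infinite, so we may identify $H$ with $G_{\gamma+1}$ by a bijection fixing $G_\gamma$ pointwise. This completes the recursion. The group $G$ is admissible, and by Lemma \ref{extension}(c),
\begin{equation}\label{code}
F(\alpha,\beta,\gamma)=(c_\alpha c_\beta)^{-1}\,W(c_\gamma c_\alpha c_\beta,\,b_\gamma)
\quad\text{whenever } F(\alpha,\beta,\gamma)\in G_\beta\setminus\{1\}.\tag{$*$}
\end{equation}

We next determine the subgroups. For a non-cyclic $K\leq G$ let $\rho(K)$ be the least $\alpha\leq\omega_1$ such that $K$ is conjugate into $G_\alpha$. We claim that
\begin{equation}\label{subgroups}
\text{if $K$ is non-cyclic and $K\leq G_{\rho(K)}$, then $K=G_{\rho(K)}$.}\tag{$**$}
\end{equation}
Write $\alpha=\rho(K)$. Then $\alpha>0$ because $G_0$ is cyclic. If $\alpha$ is a successor, the claim follows from Lemma \ref{extension}(b). If $\alpha$ is a limit, fix $x\in K\setminus\{1\}$. By minimality of $\alpha$, the subgroup $K$ meets $G_{\gamma+1}\setminus G_\gamma$ for arbitrarily large $\gamma<\alpha$. For each such $\gamma$ with $x\in G_\gamma$, Lemma \ref{extension}(a) gives $G_{\gamma+1}\leq K$. Thus $K=G_\alpha$.

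Consequently every non-cyclic subgroup is conjugate to some $G_\alpha$ with $0<\alpha\leq\omega_1$. These groups are simple: at successors by construction, and at limits as unions of chains of simple groups. So $G$ is simple and (3) holds.

Claim \eqref{subgroups} also shows that $\rho(K')<\rho(K)$ whenever $K'$ is a non-cyclic proper subgroup of $K$. Hence strictly descending chains of non-cyclic subgroups are finite. When $M<\infty$ the cyclic subgroups are finite, so $G$ is Artinian. This proves (5).

For (4), each $g\notin G_\alpha$ lies in $G_{\gamma+1}\setminus G_\gamma$ for some $\gamma\geq\alpha$, and then
\[
G_\alpha\cap gG_\alpha g^{-1}\leq G_\gamma\cap gG_\gamma g^{-1}=\{1\}
\]
by Lemma \ref{cosets}. This deals with the non-cyclic subgroups. Now let $K$ be a maximal cyclic subgroup with $K\cap gKg^{-1}\neq\{1\}$. The group $\langle K,gKg^{-1}\rangle$ has nontrivial center, so it is cyclic by (3), and maximality gives $K=gKg^{-1}$. Thus $K$ is a nontrivial normal subgroup of $\langle K,g\rangle$. Whether the latter group is cyclic or simple, it equals $K$. So $g\in K$.

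It remains to prove (2). Let $Y\subseteq G$ be uncountable. The subgroup $\langle Y\rangle$ is not conjugate to any countable $G_\alpha$, so it is $G$. Write $\ell$ for word length with respect to $Y^{\pm1}$. For some $N\in\omega$ the set
\[
S=\{\gamma<\omega_1 \mid \ell(b_\gamma)\leq N\text{ and }\ell(c_\gamma)\leq N\}
\]
is uncountable. Given $g\in G\setminus\{1\}$, choose $\mu<\omega_1$ with $g\in G_\mu$. By Lemma \ref{coloring} there are $\alpha<\beta<\gamma$ in $S\setminus\mu$ with $F(\alpha,\beta,\gamma)=g$. Since $g\in G_\beta$, formula \eqref{code} gives $\ell(g)\leq(2+3|W|)N$, where $|W|$ is the length of $W$. We take this number as $n_Y$.
\end{proof}

To prove Lemma \ref{extension} we recall Obraztsov's presentation from \cite[\S34.3]{Ol}. Let $P$ be the free product of finitely many, and at least two, nontrivial countable groups without involutions. The nontrivial elements of the factors are called \emph{letters}, and lengths of words are measured in letters. Number the letters as $a_1^{\pm1},a_2^{\pm1},\ldots$ in any way such that $a_1$ and $a_2$ belong to different factors.\footnote{The proof of Lemma \ref{extension} works equally well if a letter and its inverse are numbered separately.}

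Put $P(1)=P$; there are no periods or relations in rank $1$. For $i\geq2$ one makes the following choices in the group $P(i-1)$.
\begin{itemize}
\item Consider the words of length $i$ which are not conjugate to a power of a shorter word or of an earlier period. Choose any maximal set of these in which no word is conjugate to another or to the inverse of another. Its members are the \emph{periods} of rank $i$.
\item For each period $A$ of rank $i$, form a set $\mathcal Y_A$ by choosing a shortest word from every double coset $\langle A\rangle T\langle A\rangle\neq\langle A\rangle$ which contains a word of length less than $di$. Here $d$ is a large constant.
\end{itemize}
The quotient $P(i)$ of $P(i-1)$ is obtained by imposing, for these $A$ and for $T\in\mathcal Y_A$, relations of the forms
\[
A^M=1,\qquad a_1=W_1(A,T),\qquad a_2=W_2(A,T),\qquad a_{s+1}=W(A,T),
\]
where $s$ is the largest subscript of a letter occurring in $A$. These are relations (2)--(5) of \cite[\S34.3]{Ol}, which appear with altered exponents as (I)--(IV) in \cite{COV}. The words $W_1,W_2,W$ are fixed once $M$ is, and their shape will not matter. The first relation is omitted if $M=\infty$. The second is omitted if $a_1\in\langle A\rangle\{1,T\}\langle A\rangle$, and the third if $a_2\in\langle A\rangle\{1,a_1,T\}\langle A\rangle$. The fourth is imposed whenever $a_{s+1}$ exists and, in $P(i-1)$,
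\begin{equation}\label{side}
a_{s+1}\notin\langle A\rangle\langle a_1,a_2\rangle\langle A\rangle
\quad\text{and}\quad
T\notin\langle A\rangle a_{s+1}\langle A\rangle.\tag{$\dagger$}
\end{equation}
Let $H$ be the quotient of $P$ by the relations of all ranks.

\begin{theorem}[Obraztsov; see \cite{Ob1} and {\cite[Theorem 35.1]{Ol}}]\label{obraztsov}
The group $H$ is countably infinite and simple, and the factors of $P$ embed in $H$ with pairwise trivial intersections. A nontrivial element of a factor and an element of $H$ outside that factor always generate $H$. Every proper subgroup of $H$ is an admissible cyclic group or is conjugate into a factor.
\end{theorem}

\begin{remark}\label{infinite}
For $M=\infty$ we are quoting the proof of \cite[Theorem 35.1]{Ol} rather than its statement. The theory of \cite[\S34]{Ol} covers all presentations with condition $R$, which does not require a period to carry a power relation. The check of $R$ in \cite[Lemma 34.14]{Ol} concerns the other three families. That theory shows that the factors embed and are malnormal, and that every element is conjugate into a factor or to a power of a period. It also shows that a non-cyclic subgroup which is not conjugate into a factor has a conjugate containing a period $A$ and some $T\in\mathcal Y_A$. The relations with $W_1$ and $W_2$ put $a_1,a_2$ in this conjugate, and those with $W$, for periods of rank $2$, put $a_3,a_4,\ldots$ in it one after another. (When a relation is omitted, the letter is there already.) The power relations serve only to give the periods order $M$ instead of infinite order.

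Leaving them out is the standard passage from \cite[Theorem 28.1]{Ol} to \cite[Theorem 28.3]{Ol}, and the torsion-free case in \cite{COV} takes the same step. See also \cite{Ob2} for a more general embedding theorem which includes the torsion-free case.
\end{remark}

\begin{proof}[Proof of Lemma \ref{extension}]
Let $P=L*\langle c\rangle*\langle b\rangle$, where $c$ and $b$ have order $M$. Number the letters so that $a_1=c$, $a_2=b$, and each $y_j$ comes immediately after $x_j$. This is possible because the pairs of a matching are disjoint, even up to inversion: treat each pair as one block, and list the countably many blocks together with the remaining letters.

The words $cx_j$ are cyclically reduced of length $2$, so none is conjugate in $P$ to a power of a letter. Comparing cyclic permutations, and using $c\neq c^{-1}$, we see that none is conjugate to another or to the inverse of another. We may therefore include them all among the periods of rank $2$. Make the remaining choices arbitrarily, and let $H$ be the resulting group.

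By Theorem \ref{obraztsov}, the group $H$ is countably infinite and simple, it contains $L$, the elements $b,c$ lie outside $L$, and (a) and (b) hold. Every cyclic subgroup of $H$ is proper, so the theorem also shows that $H$ is admissible.

For (c), fix $j$ and write $x_j=a_s$, so that $y_j=a_{s+1}$. The largest subscript in the period $A=cx_j=a_1a_s$ is $s$. In $P$ the element $A^kbA^m$ has length $2|k|+2|m|+1$. Hence $b$ is the only shortest word in its double coset, and $b\in\mathcal Y_A$.

We check \eqref{side} for $T=b$ in the free product $P(1)=P$. The retraction $P\to L$ which kills $b$ and $c$ maps $\langle A\rangle\langle c,b\rangle\langle A\rangle$ into $\langle x_j\rangle$, and it fixes $y_j\notin\langle x_j\rangle$. This gives the first condition. The second holds because $\langle A\rangle y_j\langle A\rangle$ lies in $L*\langle c\rangle$, which does not contain $b$. Thus $y_j=W(cx_j,b)$ is one of the defining relations of $H$.
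\end{proof}

\begin{thebibliography}{99}

\bibitem{COV} S. M. Corson, A. Olshanskii and O. Varghese, \emph{Steep uncountable groups}, arXiv:2305.02953.

\bibitem{CoSh} S. M. Corson and S. Shelah, \emph{Strongly bounded groups of various cardinalities}, Proc. Amer. Math. Soc. \textbf{148} (2020), 5045--5057.

\bibitem{J} T. Jech, \emph{Set Theory}, third millennium edition, Springer, Berlin, 2003.

\bibitem{Ob1} V. N. Obraztsov, \emph{An imbedding theorem for groups and its corollaries}, Mat. Sb. \textbf{180} (1989), 529--541; English translation, Math. USSR-Sb. \textbf{66} (1990), 541--553.

\bibitem{Ob2} V. N. Obraztsov, \emph{A new embedding scheme for groups and some applications}, J. Austral. Math. Soc. Ser. A \textbf{61} (1996), 267--288.

\bibitem{Ol} A. Yu. Ol'shanskii, \emph{Geometry of Defining Relations in Groups}, Kluwer, Dordrecht, 1991.

\bibitem{PR} M. Po\'or and A. Rinot, \emph{A Shelah group in ZFC}, arXiv:2305.11155.

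\bibitem{Sh} S. Shelah, \emph{On a problem of Kurosh, J\'onsson groups, and applications}, in: Word Problems II, North-Holland, Amsterdam, 1980, 373--394.

\bibitem{Tod} S. Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{V} D. Velleman, \emph{Partitioning pairs of countable sets of ordinals}, J. Symbolic Logic \textbf{55} (1990), 1019--1021.

\end{thebibliography}

\end{document}
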